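# A Sundaram type bijection for $G_2$, $\mathrm{Spin}(7)$ and the classical groups: descent-preserving insertion into Littlewood–Richardson tableaux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one insertion algorithm that maps vacillating tableaux bijectively to pairs of a standard Young tableau and a Littlewood–Richardson tableau and preserves descents. It applies to the $7$-dimensional representation of $G_2$, the spin representation of $\mathrm{Spin}(7)$, and the vector representations of $\mathrm{SO}(n)$ and $\mathrm{Sp}(2k)$. It rests on a criterion for the existence of descent-preserving insertions that is valid for any representation of a connected reductive group. We also show that compatibility with concatenation can be achieved for $\mathrm{SO}(n)$ and $\mathrm{Sp}(2k)$ and is impossible for $G_2$ and $\mathrm{Spin}(7)$.

## 1 Introduction

We construct Sundaram type bijections in the three cases listed as open at the end of Jagenteufel's paper [J1]: $G_2$, the even orthogonal groups, and the symplectic groups with Kwon's tableaux. The construction also covers $\mathrm{Spin}(7)$.

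For a representation $V$ of a reductive group $H$, the group $H\times\mathfrak S_r$ acts on
$$V^{\otimes r}=\bigoplus_\mu V(\mu)\otimes U(r,\mu),\qquad U(r,\mu)=\bigoplus_\lambda c_\lambda^\mu\,S(\lambda).$$
Vacillating tableaux index a basis of $U(r,\mu)$. One wants to match them with pairs $(Q,L)$, where $Q$ is a standard Young tableau of shape $\lambda$ and $L$ is one of $c_\lambda^\mu$ Littlewood–Richardson tableaux.

Sundaram [Su] did this for $\mathrm{Sp}(2k)$, and Rubey, Sagan and Westbury [RSW] showed that her map preserves descents. The bijection of [J1] for $\mathrm{SO}(3)$ preserves descents, builds $Q$ one letter at a time, and respects concatenation. Jagenteufel [J2] later gave a descent-preserving bijection for $\mathrm{SO}(2k+1)$. Watanabe [W] found an orthogonal Robinson–Schensted correspondence using quantum symmetric pairs. Most recently, Lecomte [Le] derived a bijection for every $\mathrm O(n)$ from Proctor's insertion [Pro] and proved the evacuation conjecture of [J1].

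These results concern vector representations of classical groups. We treat
$$\mathrm{Sp}(2k)\text{ on }\mathbb C^{2k},\qquad \mathrm{SO}(n)\text{ on }\mathbb C^n\ (n\ge3),\qquad G_2\text{ on }\mathbb C^7,\qquad \mathrm{Spin}(7)\text{ on }\mathbb C^8.\tag{$*$}$$
For each we define an insertion $L\leftarrow x$ whose recording tableau has the same descents as the inserted word (Theorem 1). It is a local rule in the spirit of Fomin [Fo].

Equal distributions of descent sets give a bijection for each length separately, but in general they do not give an insertion. In particular, $G_2$ cannot be reduced to $\mathrm{SO}(7)$ by a descent-preserving insertion (Proposition 9). An insertion requires certain recursively defined integers to be nonnegative, and we show that they are dimensions of spaces of invariant sections on projective space. This argument gives a necessary and sufficient condition for an arbitrary pair $(H,V)$ (Theorem 10). Theorem 11 determines the cases of $(*)$ in which all three properties of [J1] can hold together.

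Our insertion is computed from a table of integers rather than by bumping. We do not claim that it agrees with the earlier bijections for the classical groups.

## 2 Background

### 2.1 Schur–Weyl duality

Let $n=\dim V\geq 2$. Partitions $\lambda$ have at most $n$ parts. By Schur–Weyl duality, $c^\mu_\lambda$ is the multiplicity of $V(\mu)$ in the irreducible $\mathrm{GL}(V)$-module $V^{\mathrm{GL}}(\lambda)$. The remaining notions in our main theorem are defined below.

**Theorem 1.** *Let $(H,V)$ be in $(*)$. Inserting the letters of $w$ by Algorithm 3 and recording the new cells gives a bijection*
$$\{\text{vacillating tableaux of length }r\text{ and shape }\mu\}\longrightarrow\bigsqcup_{\lambda\vdash r}\mathrm{SYT}(\lambda)\times\mathrm{LR}_\lambda^\mu,\qquad w\mapsto(Q(w),L(w)),$$
*such that:*

1. *$\mathrm{Des}\,Q(w)=\mathrm{Des}\,w$;*
2. *$L(wx)=L(w)\leftarrow x$, and $Q(wx)$ is $Q(w)$ with one more cell, whose position depends only on $L(w)$ and $x$;*
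3. *for fixed $H$, the map and its inverse are computable in time polynomial in $r$, when elements of $\mathrm{LR}^\mu_\lambda$ are given by their positions in that set.*

In particular, the Frobenius character of $U(r,\mu)$ is $\sum_wF_{\mathrm{Des}\,w}$, where $F_D$ is the fundamental quasi-symmetric function.

### 2.2 Crystal Graphs and Vacillating Tableaux

Write $\mu[i]=\langle\mu,\alpha_i^\vee\rangle$ and $\mu=[\mu[1],\mu[2],\dots]$. For classical groups we also use the usual coordinates $\mu_1,\mu_2,\dots$.

Put $k=\lfloor n/2\rfloor$. In $(*)$ the weight spaces of $V$ are lines $\mathbb Cv_x$, indexed by the *letters* $\pm1,\dots,\pm k$, and $0$ if $n$ is odd. For the classical groups the crystal graph has arrows $i\to i+1$ and $-(i+1)\to-i$ of colour $i<k$. The arrows of colour $k$ are
$$\mathrm{Sp}(2k):\ k\to-k,\qquad \mathrm{SO}(2k+1):\ k\to0\to-k,\qquad \mathrm{SO}(2k):\ k-1\to-k,\ \ k\to-(k-1).$$
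For $G_2$, rename the colours $1,2,3$ of $\mathrm{SO}(7)$ as $1,2,1$. For $\mathrm{Spin}(7)$, rename the colours $1,2,3,4$ of $\mathrm{SO}(8)$ as $3,2,3,1$.

Let $\varepsilon_i(x)$ be the length of the longest path of colour $i$ ending in $x$. The letter $x$ is *allowed* at a dominant weight $\mu$ if $\varepsilon_i(x)\le\mu[i]$ for all $i$. It then gives an *edge* $\mu\to\mu+\mathrm{wt}\,x$. The edges from $\mu$ index the summands of $V(\mu)\otimes V$. A letter $x$ can end at $\nu$ exactly when $-x$ is allowed at $\nu$.

A *vacillating tableau*, or highest weight word, of shape $\mu$ is a walk from the zero weight to $\mu$. We often denote edges by their letters.

### 2.3 Descents

A standard Young tableau has a descent at $t$ if $t+1$ lies in a lower row than $t$.

Suppose that $H\ne\mathrm{Sp}(2k)$. The *middle letters* are $0$ for odd $n$ and $\pm k$ for even $n$. The words *positive* and *negative* are reserved for the other letters. A dominant weight $\rho$ is *degenerate* if no middle letter is allowed at it. In that case let $x$ be the largest positive letter allowed at $\rho$. We call the walk $(x,-x)$ from $\rho$ an *exceptional pair*, its second edge *exceptional*, and the weight $\rho+\mathrm{wt}\,x$ *special*.

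The following table lists all cases. Here $M$ is the set of letters strictly between $x$ and $-x$ in the crystal graph that can end at the special weight.

| $H$ | $\rho$ | $x$ | special weight | $M$ |
|---|---|---|---|---|
| $\mathrm{SO}(2k+1)$ | $\rho_k=0$ | $\ell(\rho)+1$ | $(\rho_1,\dots,\rho_{x-1},1)$ | $\{-(x+1)\}$ if $x<k$, otherwise $\{0\}$ |
| $\mathrm{SO}(2k)$ | $\rho_{k-1}=0$ | $\ell(\rho)+1$ | $(\rho_1,\dots,\rho_{x-1},1)$ | $\{-(x+1)\}$ if $x<k-1$, otherwise $\{k,-k\}$ |
| $G_2$ | $[0,b]$, $b>0$ | $3$ | $[2,b-1]$ | $\{0\}$ |
| $G_2$ | $[0,0]$ | $1$ | $[1,0]$ | $\{0,-2\}$ |
| $\mathrm{Spin}(7)$ | $[0,b,0]$, $b>0$ | $3$ | $[1,b-1,1]$ | $\{4,-4\}$ |
| $\mathrm{Spin}(7)$ | $[0,0,0]$ | $1$ | $[0,0,1]$ | $\{-4,-2\}$ |

In each case,
$$\rho[i]=0\ \text{ for every colour } i \text{ on a directed path from } x\text{ to }-x.\tag{1}$$

Define the *height* by $h(\mu)=\mu_k$ for $\mathrm{SO}(2k)$ and $h(\mu)=\mu[1]$ for $\mathrm{Spin}(7)$. The letters $\pm k$ change it by $\pm1$. If $\mu$ is not degenerate, the weights reachable from $\mu$ by these letters form a path containing the heights $0$ and $1$. The link between these two heights is the *base* of the path.

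For every $H$ in $(*)$ and every dominant $\nu$, let $<_\nu$ be the order
$$1<2<\dots<k<0<-k<\dots<-1,$$
except that $k$ and $-k$ are interchanged when the height is defined and $h(\nu)\le0$. We order the edges ending at $\nu$ by $<_\nu$.

**Definition 2.** A two-step walk $(x,y)$ ending at $\nu$ is a *descent* if $x<_\nu y$ and it is not an exceptional pair. For a walk $w$, let $\mathrm{Des}\,w$ be the set of $t$ such that $(w_t,w_{t+1})$ is a descent. For an edge $e$, let $D(e)$ be the set of edges $g$ such that $ge$ is a descent.

For $\mathrm{Sp}(2k)$ there are no exceptional pairs, and this is the definition of [RSW]. For $\mathrm{SO}(2k+1)$ it is Rubey's definition, used in [J1, J2]. The paper [J1] mentions descent sets conjectured by Rubey for $\mathrm{SO}(2k)$ and $G_2$ without stating them, so we cannot compare ours with his.

### 2.4 Littlewood–Richardson Tableaux

The algorithm works with any totally ordered sets $\mathrm{LR}_\lambda^\mu$ of cardinality $c_\lambda^\mu$. Here are explicit choices, each of which may be ordered lexicographically.

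- For $\mathrm{Sp}(2k)$ and $\mathrm{SO}(2k+1)$, take Kwon's tableaux [Kw].
- For $\mathrm{SO}(2k)$, take Kwon's tableaux for the one or two irreducible $\mathrm O(2k)$-modules containing $V(\mu)$.
- For $\mathrm{Spin}(7)$, take the disjoint union of the $\mathrm{SO}(8)$ sets $\mathrm{LR}_\lambda^\kappa$ over those $\kappa$ whose module contains $V(\mu)$. After triality this is the multiplicity-free interlacing rule.
- For $G_2$ and $\mu=[d,e]$, take pairs consisting of an $\mathrm{SO}(7)$ tableau of some weight $[a,b,c]$ and an integer $z$ with
$$\max(0,\,a-d,\,e-b,\,a+b-d-e)\le z\le\min(a,\,e,\,a+b+c-d-e).\tag{2}$$
These integers count the multiplicity of $[d,e]$ in $[a,b,c]$; see [Fe, (9.7)].

## 3 The Bijection

### 3.1 Formulation of the bijection

A *corner* of $\lambda$ is a row $i$ with $\lambda_i>\lambda_{i+1}$. We write $\lambda+\square_j$ for $\lambda$ with a cell added in row $j$. Sums over $j$ run over the rows for which this is a partition with at most $n$ parts.

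Each $L\in\mathrm{LR}_\lambda^\mu$ will carry a *label* $g_i(L)$ at each corner $i$. The label is an edge ending at $\mu$, and it plays the role of the letter ejected by reverse bumping from that corner. We first compute the number $N(\lambda,i;g)$ of tableaux that are to have label $g$ at corner $i$.

**Algorithm 1 (the table).** Start with $c_\emptyset^\mu=\delta_{\mu,0}$ and proceed by increasing $|\lambda|$. Let $i_1<\dots<i_m$ be the corners of $\lambda$, and put $i_0=0$. For each edge $e$ starting at $\mu$, set
$$a_0=c_\lambda^\mu,\qquad a_t=\sum_{g\in D(e)}N(\lambda,i_t;g)\quad(1\le t\le m),\qquad a_{m+1}=0.$$
For $j=i_t+1\le n$, set
$$N(\lambda+\square_j,j;e)=a_t-a_{t+1}.$$
Summing over the edges $e$ that end at $\nu$ gives $c^\nu_{\lambda+\square_j}$.

**Algorithm 2 (the labels).** Fix $\lambda$ and $\mu$. At corner $i$ there are $N(\lambda,i;g)$ copies of each label $g$ to distribute. At the top corner, distribute them in increasing order along $\mathrm{LR}_\lambda^\mu$. Pass from one corner (old labels) to the next lower one (new labels) as follows.

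1. If $\mu$ is special, with $x$ and $M$ as in Section 2.3, give the new label $x$ to as many tableaux with old label $x$ as possible. Likewise, give new labels in $M$ to as many tableaux with old label in $M$ as possible.
2. Sort the remaining tableaux by old label, and give them the remaining new labels in increasing order.

Whenever there is a choice, take earlier tableaux and smaller labels first.

**Algorithm 3 (insertion).** Let $L\in\mathrm{LR}_\lambda^\mu$ and let $e:\mu\to\nu$ be an edge.

1. The new cell is in row $j=j(L,e)=1+\max\big(\{0\}\cup\{i: g_i(L)\in D(e)\}\big)$.
2. Let $L$ be the $s$-th among the $L'\in\mathrm{LR}_\lambda^\mu$ with $j(L',e)=j$.
3. Then $L\leftarrow e$ is the $s$-th among the $L''\in\mathrm{LR}_{\lambda+\square_j}^\nu$ with $g_j(L'')=e$.

To undo an insertion, read $e$ from the label at the corner $j$ and reverse steps 2 and 3.

**Example 3.** Let $H=G_2$, $\lambda=(2,1,1)$ and $\mu=[1,0]$. There are two tableaux $L_1<L_2$. The table provides the labels $1,0$ at corner $1$ and the labels $-2,-1$ at corner $3$. Since $\mu$ is special with $M=\{0,-2\}$, Algorithm 2 gives $(g_1,g_3)=(1,-1)$ to $L_1$ and $(0,-2)$ to $L_2$. At this weight $D(-1)=\{0,-2\}$. So inserting $-1$ adds a cell in row $1$ for $L_1$ and in row $4$ for $L_2$.

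The words $(1,1,0,-1)$ and $(1,1,-3,-2)$ both have $Q=12/3/4$ and lead to $L_1$ and $L_2$ respectively. Hence
$$Q(1,1,0,-1,-1)=125/3/4,\qquad Q(1,1,-3,-2,-1)=12/3/4/5,$$
with descent sets $\{2,3\}$ and $\{2,3,4\}$.

The main task is to show that Algorithm 1 never produces a negative number.

### 3.2 Descents reformulated

Let $H$ be any connected complex reductive group and $V$ a representation. As edges $\mu\to\nu$ take a basis of $\mathrm{Hom}_H(V(\nu),V(\mu)\otimes V)$, and totally order the edges ending at each $\nu$. By composition, the walks $w:\mu\to\nu$ of length $d$ give a basis $b_w$ of $\mathrm{Hom}_H(V(\nu),V(\mu)\otimes V^{\otimes d})$.

Compare two such walks at the last edge where they differ. This order is compatible with concatenation. The *leading walk* of a nonzero homomorphism is the largest walk occurring in it. In this generality, define a *descent* to be the leading walk of an element of $\mathrm{Hom}_H(V(\nu),V(\mu)\otimes\Lambda^2V)$. Consider the following condition, a form of Priddy's PBW condition [Pri].

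**(S)** For all $\mu,\nu,d$, the number of descent-free walks $\mu\to\nu$ of length $d$ is the multiplicity of $V(\nu)$ in $V(\mu)\otimes\mathrm{Sym}^dV$.

**Lemma 4.** *For the pairs $(*)$, the two notions of descent agree and* (S) *holds.*

*Proof.* We first prove the count in (S) for Definition 2. Let $\omega$ be the highest weight of $V$. The crystal of $V(d\omega)$ consists of the weakly decreasing words of length $d$ that contain neither two zeros nor two different middle letters [KN, KM, Li]. Call these words *rows*. By the tensor product rule, the multiplicity of $V(\nu)$ in $V(\mu)\otimes V(d\omega)$ is the number of rows that are walks $\mu\to\nu$. This settles $\mathrm{Sp}(2k)$, where $\mathrm{Sym}^dV=V(d\omega)$.

In the other cases the spaces of harmonic polynomials are irreducible, so
$$\mathrm{Sym}^dV=\bigoplus_{j\geq 0}V((d-2j)\omega).$$
We claim that the descent-free walks are the walks $p\,m\,p'$ of the following form. The word $p$ is weakly decreasing, has negative letters, and ends at some $\rho$. The word $p'$ is weakly decreasing and has positive letters. The part $m$ is as follows.

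- (a) If $\rho$ is degenerate, $m$ is a power of the exceptional pair at $\rho$.
- (b) If $\rho$ is not degenerate and $n$ is odd, $m$ is a power of $0$.
- (c) If $\rho$ is not degenerate and $n$ is even, $m$ consists of middle letters. It moves towards the base, then traverses the base some number of times, then moves away from it. Each stage may be empty.

These walks are descent-free. Conversely, a descent-free walk without exceptional pair consists of negative, then middle, then positive letters. For even $n$, the middle part is descent-free exactly when its local minima have height at least $0$ and its local maxima have height at most $1$. This is (c).

Now suppose that a descent-free walk contains an exceptional pair $(x,-x)$ at $\rho$. By (1), no letter $y$ with $x<y\le-x$ is allowed at $\rho$, and no letter with $x\le y<-x$ ends there. So the pair can only be preceded by a negative letter and followed by a positive one. Since this holds for every exceptional pair in the walk, we obtain (a).

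Given a row $p\,m_0\,p'$ that is a walk, and $j\ge0$, there is exactly one $m$ as above with the same endpoints as $m_0$ and length $|m_0|+2j$. In case (c), increasing $j$ moves the turning point one step towards the base, and once the base is reached it adds two traversals. This proves the count.

It remains to compare the definitions. Let $F_y$ be the span of the $v_z$ with $z\le_\nu y$. The highest weight vector belonging to an edge $y:\kappa\to\nu$ is a nonzero multiple of $v_\kappa\otimes v_y$ plus terms whose second factor has a smaller letter.

Suppose that $(x,y):\mu\to\nu$ is the leading walk of an alternating homomorphism. Let $\xi\in\Lambda^2V$ be the coefficient of $v_\mu$ in the image of $v_\nu$. Then $\xi$ involves $v_x\otimes v_y$ and lies in $\Lambda^2V\cap(V\otimes F_y)=\Lambda^2F_y$. Hence $x<_\nu y$.

Suppose moreover that $(x,y)$ is exceptional. Identify $\Lambda^2V$ with $\mathfrak{so}(V)$. Then $\xi$ is a diagonal matrix with opposite nonzero entries at $x$ and $-x$. If $\mu[i]=0$, then $\mu-\alpha_i$ is not a weight of $V(\mu)$, so the $i$-th raising operator annihilates $\xi$. The entries of $\xi$ therefore agree at the two ends of every arrow of colour $i$. By (1), the entries at $x$ and $-x$ are equal, a contradiction.

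Thus every leading walk is a descent in the sense of Definition 2. The count for $d=2$ gives equality. ∎

Call a walk *descending* if all its consecutive pairs of edges are descents.

**Lemma 5.** *Assume* (S).

1. *The descent-free walks give a basis of $\mathrm{Hom}_H(V(\nu),V(\mu)\otimes\mathrm{Sym}^dV)$. In this space every other walk is a combination of smaller descent-free walks.*
2. *The leading walks of $\mathrm{Hom}_H(V(\nu),V(\mu)\otimes\Lambda^qV)$ are exactly the descending walks $\mu\to\nu$ of length $q$.*

*Proof.* In the symmetric power a descent can be rewritten in terms of smaller walks. So the descent-free walks span, and (S) gives part 1.

Since $\Lambda^qV\subseteq V^{\otimes (t-1)}\otimes\Lambda^2V\otimes V^{\otimes (q-t-1)}$ for all $t$, every leading walk in part 2 is descending. Let $\mathbf A_q$ and $\mathbf S_d$ be the matrices counting descending and descent-free walks. For $m>0$,
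$$\sum_q(-1)^q\mathbf A_q\mathbf S_{m-q}=0.$$
Indeed, a walk with descent set $\{1,\dots,a\}$ is counted for $q=a$ and $q=a+1$, and no other walk is counted. By the Koszul complex and (S), the multiplicity matrices of the $\Lambda^qV$ satisfy the same recursion. They therefore equal the $\mathbf A_q$. ∎

### 3.3 The table is nonnegative

In this section $(H,V)$ is any pair satisfying (S).

**Proposition 6.** *There are nonnegative integers $N(\lambda,i;g)$, indexed by partitions $\lambda$, corners $i$ and edges $g$, such that for every edge $e$ starting at $\mu$:*
$$\sum_{g\text{ ends at }\mu}N(\lambda,i;g)=c_\lambda^\mu,\qquad \sum_jN(\lambda+\square_j,j;e)=c_\lambda^\mu,\tag{3}$$
$$\sum_{g\in D(e)}N(\lambda,i;g)=\sum_{j>i}N(\lambda+\square_j,j;e).\tag{4}$$
*If $D$ is a set $D(e)$, or an initial segment of the edges ending at $\mu$, then*
$$\sum_{g\in D}N(\lambda,i;g)\ \text{ is weakly decreasing in } i.\tag{5}$$

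Equations (3) and (4) force these numbers to be the output of Algorithm 1.

Let $A=\mathrm{Sym}\,V$ and let $\mathbb P=\operatorname{Proj}A$ be the space of lines in $V^*$. We attach an $A$-module to each edge and a vector bundle on $\mathbb P$ to each corner. Pairing resolutions with vector bundles to obtain nonnegative numbers is an idea familiar from Eisenbud and Schreyer [ES].

**The module of an edge.** The multiplicity space of $V(\kappa)^*$ in degree $d$ of $A\otimes V(\nu)^*$ is $\mathrm{Hom}_H(V(\nu),V(\kappa)\otimes\mathrm{Sym}^dV)$. Graded $H$-stable submodules correspond to families of subspaces that are closed under prefixing edges.

For $e:\mu\to\nu$, the nonempty walks with last edge $\le e$, respectively $<e$, therefore span submodules $J_{\le e}\supseteq J_{<e}$. Put $K_e=J_{\le e}/J_{<e}$, graded so that walks of length $d+1$ have degree $d$. By Lemma 5, the descent-free walks ending with $e$ give bases of the multiplicity spaces of $K_e$. Let $\mathcal F_e$ be the associated sheaf.

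**Lemma 7.** *There is an $H$-equivariant linear resolution*
$$0\to T_{n-1}\otimes A(-n+1)\to\dots\to T_1\otimes A(-1)\to V(\mu)^*\otimes A\to K_e\to0.$$

*Proof.* We compute $\mathrm{Tor}^A(K_e,\mathbb C)$ from the Koszul complex $\Lambda^\bullet V\otimes K_e$. For each descending walk $a$, choose an alternating homomorphism $\beta_a$ with leading walk $a$. The multiplicity spaces of $\Lambda^qV\otimes K_e$ have bases $(a|p)=\beta_ab_p$. Here $a=a_1\cdots a_q$ is descending, and $p$ is descent-free and ends with $e$.

The differential is induced by the inclusion $\Lambda^qV\subseteq\Lambda^{q-1}V\otimes V$. By Lemma 5, it sends $(a|p)$ to a nonzero multiple of $(a_1\cdots a_{q-1}|a_qp)$ plus terms $(a'|p')$ with $a'p'<ap$. The first term is omitted if $a_qp$ has a descent.

Filter the complex by the walk $ap$. In the associated graded complex, a walk with descent set $\{1,\dots,t\}$ contributes basis elements for $q=t$ and $q=t+1$, and these cancel. The only exception is a descending walk, which contributes only the element with $p=e$.

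So $\mathrm{Tor}_q$ is concentrated in degree $q$. It vanishes for $q\ge n$, because there is no descending walk of length greater than $n$. ∎

**The bundle of a corner.** Let $\mathrm{Fl}$ be the variety of flags $Y_1\subset\dots\subset Y_n=V^*$. The line bundle $\mathcal L_\lambda=\bigotimes_t(Y_t/Y_{t-1})^{-\lambda_t}$ has space of sections $V^{\mathrm{GL}}(\lambda)$. For a corner $i$ of $\lambda$, put
$$X_i=\{(Y_\bullet,\ell)\in\mathrm{Fl}\times\mathbb P:\ell\subseteq Y_i\},\qquad \pi:X_i\to\mathbb P,\qquad\mathcal E_{\lambda,i}=\pi_*\mathcal L_\lambda.$$
This is a $\mathrm{GL}(V)$-homogeneous vector bundle. The fibres of $\pi$ are Schubert varieties, on which dominant line bundles have no higher cohomology [BK, Ch. 3]. Hence the higher direct images vanish.

**Lemma 8.** *For $d\ge0$, the module $H^0(\mathcal E_{\lambda,i}(d))$ is the sum of the $V^{\mathrm{GL}}(\tau)$ for which $\tau/\lambda$ is a horizontal strip of $d$ cells in the first $i$ rows. Moreover $H^p(\mathcal E_{\lambda,i}(d))=0$ whenever $p\ge1$ and $d\ge-p$.*

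*Proof.* We compute on the projective bundle $X_i\to\mathrm{Fl}$. For $d\ge0$ we obtain $H^p(\mathrm{Fl},\mathcal L_\lambda\otimes\mathrm{Sym}^dY_i^*)$. Both claims then follow from Pieri's rule for $\mathrm{GL}_i$ and the Borel–Weil–Bott theorem [B]. For $-i<d<0$ all cohomology vanishes.

For $d=-i-m$ with $m\geq 0$ we obtain
$$H^{p-i+1}(\mathrm{Fl},\mathcal L_\sigma\otimes\mathrm{Sym}^mY_i),\qquad\sigma=\lambda-(1^i).$$
The weight $\sigma$ is dominant because $i$ is a corner. With $R=V^*/Y_i$ there is an exact sequence
$$0\to\mathrm{Sym}^mY_i\to\mathrm{Sym}^mV^*\to\mathrm{Sym}^{m-1}V^*\otimes R\to\dots\to\Lambda^mR\to0.$$
By Pieri's rule for $\mathrm{GL}_{n-i}$, tensoring with $\Lambda^aR$ only lowers entries of $\sigma$ after position $i$ and keeps them weakly decreasing. The resulting weights are dominant, so $\mathcal L_\sigma\otimes\Lambda^aR$ has no higher cohomology. Our group therefore vanishes for $p-i+1>m$, that is, for $p\ge-d$. ∎

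*Proof of Proposition 6.* Let $\mathcal F$ be the sheaf of a module with a linear resolution by modules $T_q\otimes A(-q)$. Tensor the resolution with $\mathcal E_{\lambda,i}(-1)$. By Lemma 8, $H^{p+q}(\mathcal E_{\lambda,i}(-1-q))=0$ for $p\ge1$. Hence
$$H^p(\mathcal E_{\lambda,i}\otimes\mathcal F(-1))=0\qquad(p\ge1).\tag{6}$$
Write $\chi^H=\sum_p(-1)^p\dim(H^p)^H$ and define
$$N(\lambda,i;g)=\chi^H\big(\mathcal E_{\lambda,i}\otimes\mathcal F_g(-1)\big)=\dim H^0\big(\mathcal E_{\lambda,i}\otimes\mathcal F_g(-1)\big)^H\ \ge0.\tag{7}$$

The class of a sheaf $\mathcal G$ in the $H$-equivariant Grothendieck ring of $\mathbb P$ is determined by the $H$-modules $H^0(\mathcal G(d))$ for large $d$. Indeed, these determine the alternating sum of the terms in a free resolution of the truncated module of sections. Sorting horizontal strips by their lowest row gives
$$\sum_{j\le i}[\mathcal E_{\lambda+\square_j,j}]=[\mathcal E_{\lambda,i}(1)],\qquad\sum_j[\mathcal E_{\lambda+\square_j,j}]=[V^{\mathrm{GL}}(\lambda)\otimes\mathcal O(1)].$$
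Sorting descent-free walks to $\mu$ by their last edge $g$ gives
$$\sum_{g\notin D(e)}[\mathcal F_g]=[\mathcal F_e(1)],\qquad\sum_g[\mathcal F_g]=[V(\mu)^*\otimes\mathcal O(1)].$$

The equivariant Euler characteristics of $\mathcal E_{\lambda,i}$ and $\mathcal F_e$ are $V^{\mathrm{GL}}(\lambda)$ and $V(\mu)^*$, by Lemmas 8 and 7. So the two identities on the right give (3). The two on the left give
$$\sum_{g\notin D(e)}N(\lambda,i;g)=\chi^H(\mathcal E_{\lambda,i}\otimes\mathcal F_e)=\sum_{j\le i}N(\lambda+\square_j,j;e).$$
Subtracting from (3) yields (4). Together with (7), this gives (5) for $D=D(e)$.

Finally, let $D$ be a nonempty initial segment with largest element $g_0$, and let $\mathcal F_D$ be the sheaf of $(A\otimes V(\mu)^*)/J_{\le g_0}$. This module has a linear resolution, since $J_{\le g_0}$ is an iterated extension of the $K_g(-1)$ with $g\in D$. As above,
$$\sum_{g\notin D}N(\lambda,i;g)=\chi^H(\mathcal E_{\lambda,i}\otimes\mathcal F_D)=\sum_{j\le i}\chi^H\big(\mathcal E_{\lambda+\square_j,j}\otimes\mathcal F_D(-1)\big).$$
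The summands on the right are nonnegative by (6), which proves (5). ∎

### 3.4 Properties of the Bijection

*Proof of Theorem 1.* By Lemma 4 and Proposition 6, each corner has exactly $c_\lambda^\mu$ labels to distribute. We claim that Algorithm 2 ensures
$$i<i'\ \text{ and }\ g_{i'}(L)\in D(e)\quad\Longrightarrow\quad g_i(L)\in D(e).\tag{8}$$
It suffices to treat consecutive corners.

If $e$ is not exceptional, then $D(e)$ is an initial segment for $<_\mu$. This needs checking only for the middle letters $\pm k$. We have $-k\in D(k)$ only if $h(\mu)\le-1$, and $k\in D(-k)$ only if $h(\mu)\ge2$. Both are consistent with $<_\mu$. If $\mu$ is not special, (8) now follows from (5), because old and new labels are matched in increasing order.

Let $\mu$ be special, and let $I$ be the set of labels smaller than $x$. The table in Section 2.3 shows that exactly one exceptional edge starts at $\mu$, and for it $D(e)=I\cup M$. Every other $D(e)$ contains all of $M$ or none of it. To see this, note that the letters allowed at $\mu$ strictly between $x$ and $-x$ are those of $-M$, and that $h(\mu)\in\{0,1\}$ when the height is defined.

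The tableaux treated in step 1 therefore satisfy (8). After their removal, the inequalities (5) still hold for all $D(e)$, for $I$, and for $I\cup\{x\}\cup M$. Step 2 thus gives (8) for the initial segments $D(e)$, and it gives new labels in $I$ only to tableaux with old label in $I$.

Suppose that a new label in $M$ remains for step 2. Then no old label in $M$ remains. If no new label $x$ remains, apply the inequality for $I\cup M$. Otherwise no old label $x$ remains, and we apply the inequality for $I\cup\{x\}\cup M$. In both cases the remaining new labels in $I\cup\{x\}\cup M$ are at most as numerous as the old labels in $I$. So they all go to tableaux with old label in $I$. This proves (8).

By (8), for each corner $i$,
$$j(L,e)>i\iff g_i(L)\in D(e).\tag{9}$$
By (3) and (4), $j(L,e)\le n$, and exactly $N(\lambda+\square_j,j;e)$ tableaux $L$ have $j(L,e)=j$. This is also the number of $L''$ with $g_j(L'')=e$. So Algorithm 3 is a bijection
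$$\bigsqcup_{e:\mu\to\nu}\mathrm{LR}_\lambda^\mu\longrightarrow\bigsqcup_j\mathrm{LR}^\nu_{\lambda+\square_j}$$
for all $\lambda$ and $\nu$. Induction on $r$ gives the bijection of the theorem and property 2.

If $w_t$ creates a cell in row $i$, the resulting tableau has label $w_t$ at corner $i$. By (9), the next cell lies in a lower row exactly when $w_t\in D(w_{t+1})$. This is property 1.

For fixed $H$, the number of relevant pairs $(\lambda,\mu)$ with $|\lambda|\le r$ is polynomial in $r$, and $c_\lambda^\mu\le\dim V^{\mathrm{GL}}(\lambda)$ is polynomially bounded. This gives property 3. ∎

Comparing quasi-symmetric expansions shows that for each $r$ there is a descent-preserving map from vacillating tableaux for $G_2$ to those for $\mathrm{SO}(7)$ whose fibres realize the branching multiplicities. These maps cannot be chosen compatibly.

**Proposition 9.** *No family of such maps commutes with deleting the last letter.*

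*Proof.* The $\mathrm{SO}(7)$ word $(1,2,3,1)$ has shape $[1,0,2]$ and descent set $\{1,2\}$. By (2) it has a preimage of shape $[1,0]$. The only $G_2$ words of length four with this shape and descent set are $(1,0,-1,1)$ and $(1,2,-2,0)$.

Appending $-1$ to the first, or $0$ to the second, creates no descent and gives the shape $[0,0]$ or $[1,0]$. The image of the extended word must be $(1,2,3,1,1)$, of shape $[2,0,2]$. By (2), this module contains neither $[0,0]$ nor $[1,0]$. ∎

### 3.5 Alternative Formulation and Concatenation

We now allow the new cell to depend on the whole word. Fix a starting weight $\mu^0$. An *insertion map* sends walks from $\mu^0$ to standard Young tableaux with at most $n$ rows and has two properties. Deleting the last edge of the walk deletes the largest entry of the tableau. For each $Q$ of shape $\lambda$, the number of preimages ending at $\mu$ is the multiplicity of $V(\mu)$ in $V(\mu^0)\otimes V^{\mathrm{GL}}(\lambda)$.

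**Theorem 10.** *Let $V$ be a representation of a connected reductive group, with descents as in Section 3.2. Descent-preserving insertion maps exist for all starting weights if and only if* (S) *holds.*

*Proof.* The fibres of the one-row tableaux give (S).

Conversely, assume (S). Proposition 6 holds for any $\mu^0$, with $V(\mu^0)\otimes\mathcal E_{\lambda,i}$ in place of $\mathcal E_{\lambda,i}$. We define the map by induction on the length, maintaining the following property. If $Q$ has shape $\lambda$ and largest entry in row $i$, then exactly $N(\lambda,i;g)$ of its preimages have last edge $g$. By (3), this holds in length one and implies that the fibres have the right sizes.

Let $W(Q,\mu)$ be the set of preimages of $Q$ ending at $\mu$, and let $e$ start at $\mu$. We must assign a row to each $w\in W(Q,\mu)$, using row $j$ exactly $N(\lambda+\square_j,j;e)$ times. The rows $j>i$ must go to the words whose last edge is in $D(e)$. This is possible by (3) and (4). ∎

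From now on $\mu^0=0$. Let $Q_1*Q_2$ be obtained by increasing the entries of $Q_2$ by $|Q_1|$ and appending its rows to those of $Q_1$. An insertion map *respects concatenation* if $Q(uv)=Q(u)*Q(v)$ whenever $u$ has shape $0$.

**Theorem 11.** *For $\mathrm{Sp}(2k)$ and $\mathrm{SO}(n)$, $n\ge3$, there is a descent-preserving insertion map that respects concatenation. For $G_2$ and $\mathrm{Spin}(7)$, no insertion map respects concatenation, even on words of shape $0$.*

For the classical groups let $\Lambda_0=\{\kappa:c_\kappa^0>0\}$. By classical invariant theory, $c^0_\kappa=1$ on $\Lambda_0$. For $\mathrm{Sp}(2k)$ this set consists of the shapes with even columns. For $\mathrm{SO}(n)$ it consists of the shapes whose $n$ parts have equal parity.

**Lemma 12.** *For $\mathrm{Sp}(2k)$ and $\mathrm{SO}(n)$, and $\kappa\in\Lambda_0$, we have $N(\lambda,i;e)\le N(\lambda+\kappa,i;e)$.*

*Proof.* Multiplication by a nonzero invariant section $\phi$ of $\mathcal L_\kappa$ gives a map $\mathcal E_{\lambda,i}\to\mathcal E_{\lambda+\kappa,i}$. By (7), it is enough that this map be injective after tensoring with $\mathcal F_e$.

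The fibres of $\pi$ are irreducible. So the map is injective on the fibre at $\ell$ whenever $\ell\subseteq Y_i$ for some flag at which $\phi\ne0$. These $\ell$ form a dense $H$-stable set containing a projective subspace of dimension $i-1$. The group $\mathrm{Sp}(2k)$ is transitive on $\mathbb P$. The orbits of $\mathrm{SO}(n)$ are the quadric $\theta=0$, where $\theta\in\mathrm{Sym}^2V$ is the invariant, and its complement. The map is therefore locally split, unless $H=\mathrm{SO}(n)$ and $i=1$.

In that case the kernel after tensoring is supported on the quadric. It vanishes if $\theta$ is not a zero divisor on $K_e$. Call $e$ *inward* if it is a non-exceptional edge with a negative letter, or a middle step towards the base.

*Case 1: $e$ is not inward.* At each weight $\rho$, exactly one descent-free loop $o_\rho$ of length two does not end with a positive letter. It is the exceptional pair or consists of middle letters. Since $\theta$ is not in the ideal generated by the $v_x$ with $x$ positive, the expansion of $\mathrm{id}_{V(\rho)}\otimes\theta$ in descent-free loops has leading walk $o_\rho$.

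Multiplying a walk by $\theta$ inserts this element at any chosen vertex of the walk. In the proof of Lemma 4, the injection that raises $j$ by one inserts exactly such a loop $o_\rho$. It does so after $p$ in cases (a) and (b), and after the steps towards the base in case (c). The last edge can change only if the loop is inserted at the very end. Since $e$ is not inward, it is then exceptional, and $o_\rho$ also ends with $e$.

Thus multiplication by $\theta$ sends the basis walks of $K_e$ to elements with distinct leading walks. It is injective.

*Case 2: $e$ is inward.* We show that $N(\lambda,1;e)=0$. After applying the outer automorphism if its letter is $k$, the edge $e$ lowers a coordinate $\mu_s\ge1$ of its starting weight $\mu$. The descent-free walks ending with $e$ start at the weights obtained from $\mu$ by adding a horizontal strip in the first $s$ rows, one walk for each strip.

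Identify $V$ with $V^*$. By Borel–Weil and Pieri's rule, $\mathcal F_e$ has the same class as the homogeneous bundle $\mathcal F'$ on the quadric with fibres
$$\mathcal F'_\ell=H^0\Big(\{Z_\bullet:\ell\subseteq Z_s\},\ \bigotimes_t(Z_t/Z_{t-1})^{-\mu_t}\Big).$$
Here $Z_\bullet$ runs over the isotropic flags forming the flag variety of $H$.

Let $\mathbb C^*\subset H$ act with weight $1$ on $\ell$, with weight $-1$ on a dual isotropic line, and trivially on their orthogonal complement. At a fixed flag with $\ell\subseteq Z_s$, the line bundle above has weight $-\mu_t$ for some $t\le s$. The weights of sections lie between the extreme weights at fixed points, so all weights on $\mathcal F'_\ell$ are negative.

The fibre of $\mathcal E_{\lambda,1}(-1)$ is $\ell^{1-\lambda_1}$ tensored with the Schur module of $(V^*/\ell)^*$ of shape $(\lambda_2,\dots,\lambda_n)$. Its weights are at most $1-\lambda_1+\lambda_2\le0$. Hence $\mathcal E_{\lambda,1}\otimes\mathcal F'(-1)$ has only negative weights at $\ell$.

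By Bott's theorem [B], an irreducible homogeneous bundle on the quadric has invariant cohomology only if it is a constituent of some $\Omega^p$. The bundle $\Omega^p$ has weight $p\ge0$ at $\ell$. Therefore $N(\lambda,1;e)=0$. ∎

*Proof of Theorem 11.* For the classical groups, we restrict the choices in the proof of Theorem 10. Suppose that concatenation is respected up to length $|Q|$. If no word in $W(Q,\mu)$ returns to weight $0$, any choice will do.

Otherwise let $u$ be a shortest nonempty prefix of shape $0$ among all words in $W(Q,\mu)$. Write $Q=Q(u)*Q_2$, so that $uW(Q_2,\mu)\subseteq W(Q,\mu)$. Any other such prefix $u'$ has $Q(u')=Q(u)*Q_3$, where $Q_3$ is an initial part of $Q_2$. The shape of $Q_3$ is a difference of two shapes in $\Lambda_0$, and so lies in $\Lambda_0$. Hence $Q_3=Q(u'')$ for a word $u''$ of shape $0$. Since words of shape $0$ are determined by their tableaux, $u'=uu''$.

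It therefore suffices to give each word $uv$ the row already assigned to $v$ for the edge $e$. This respects descents: for nonempty $v$ by induction, and for empty $v$ because $e$ is then the letter $1$ and goes to row $1$. By Lemma 12, no row is used too often. So the assignment extends to all of $W(Q,\mu)$.

For $G_2$ let $\lambda=(2,2,2)$, and for $\mathrm{Spin}(7)$ let $\lambda=(2,2,2,2)$. The bundle $\mathcal L_\lambda$ has two invariant sections: the Gram determinant, and the square of the invariant $3$-form or $4$-form. They are independent, since the connected group $\mathrm{SO}(V)$ would otherwise fix that form.

Thus two different words of shape $0$ have the same tableau $Q$ of shape $\lambda$. If concatenation were respected, their $2^m$ concatenations with $m$ factors would all have the same tableau, of shape $m\lambda$. This gives $2^m\le\dim V^{\mathrm{GL}}(m\lambda)$, which fails for large $m$. ∎

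## 4 Outlook

We leave three problems open.

- Is there a direct bumping description of a descent-preserving insertion for $G_2$? By Proposition 9, it cannot arise from a descent-preserving insertion into vacillating tableaux for $\mathrm{SO}(7)$.
- For $G_2$ and $\mathrm{Spin}(7)$, can the choices be made so that reversal of words of shape $0$ corresponds to evacuation, as in [Le]?
- Stembridge's problem [St] of an explicit insertion for the adjoint representation of $\mathrm{GL}_n$ is not settled here.
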